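\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[The Galois correspondence for C$^*$-diagonals]{A short proof of the
Galois correspondence for C$^*$-diagonals of nuclear C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a C$^*$-diagonal of a nuclear C$^*$-algebra $A$, with twist
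$\Sigma\rightarrow G$. Brown, Exel, Fuller, Pitts and Reznikoff showed that
the C$^*$-algebras between $D$ and $A$ correspond bijectively to the open
subgroupoids of $G$ containing the unit space. We give a short proof, starting
directly from the completely positive approximation property. The main point
is a formula which expresses pointwise multiplication by a function in
$C_c(G)$ through left and right multiplication by elements of $D$.
\end{abstract}

\maketitle

\section{Introduction}
When an inclusion of operator algebras is built from a group or a groupoid,
one hopes that the algebras in between are built from its subgroups or
subgroupoids. For outer actions of discrete groups this is a theorem of Izumi,
Longo and Popa \cite{ILP} in the case of factors, and of Cameron and Smith
\cite{CS} in the case of simple C$^*$-algebras. For Cartan subalgebras of von
Neumann algebras it is a theorem of Aoi \cite{Aoi}.

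Now let $D$ be a C$^*$-diagonal of a C$^*$-algebra $A$. Kumjian \cite{Kum}
showed that $A=C_r^*(\Sigma;G)$ for a twist $\Sigma\rightarrow G$ over a
principal \'etale groupoid. Brown, Exel, Fuller, Pitts and Reznikoff
\cite[Theorem~4.5]{BEFPR} proved that if $A$ is nuclear, then
$H\mapsto C_r^*(\Sigma_H;H)$ is a bijection from the open subgroupoids
$G^{(0)}\subseteq H\subseteq G$ onto the C$^*$-algebras
$D\subseteq B\subseteq A$. One step of their argument was repaired in
\cite{Corr}. The result is close to the spectral theorem for bimodules of
Muhly and Solel \cite{MS} and of Muhly, Qiu and Solel \cite{MQS}.

The proof in \cite{BEFPR} has two independent halves. The first shows that $B$
contains enough normalizers of $D$. It rests on an averaging theorem of
Archbold, Bunce and Gregson \cite{ABG} and a consequence of it from \cite{DP},
with a separate argument for nonunital algebras. The second shows that an
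element supported on $H$ lies in $C_r^*(\Sigma_H;H)$. It rests on Takeishi's
theorem that $G$ is amenable, on his lemma that positive-type functions are
completely positive multipliers \cite{Tak}, and on the equality of the full
and reduced algebras \cite{SW}. Anshu, Amrutam and Karmakar \cite{AAK} and
Liu, Qiang and Hou \cite{LQH} have since treated untwisted, second countable
groupoids under weaker approximation hypotheses. Their arguments keep the two
halves, quoting earlier work for the first and for the bounds on multipliers.
To start from nuclearity they would also need the theorem that $G$ is amenable.

The purpose of this note is to prove the theorem in full, using none of these
results. We assume only Kumjian's coordinates, which are part of the
statement, and the completely positive approximation property. Neither a unit
nor separability is required. There are two steps.

In Proposition~\ref{prop: inner} we show that pointwise multiplication by
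$h=\xi^**\eta$, where $\xi,\eta\in C_c(G)$, is a limit of maps
$$a\mapsto\sum_j c_j^*\,a\,d_j,\qquad c_j,d_j\in D.$$
The functions $c_j$ and $d_j$ are written down from $\xi$, $\eta$ and a
partition of unity. Such maps preserve every $D$-bimodule, and their norms are
easy to bound. This one formula therefore replaces both the averaging theorem
and the multiplier lemma. In Proposition~\ref{prop: nuclear} we obtain from
nuclearity, by the Cauchy--Schwarz inequality, multipliers of this form which
converge to the identity. The description of the closed $D$-bimodules,
Theorem~\ref{thm: bimodules}, and of the intermediate C$^*$-algebras,
Theorem~\ref{thm: main}, then takes a few lines.

Several ingredients have precedents. The two conclusions of
Proposition~\ref{prop: inner} are known separately: see \cite[Section~5.6]{BO}
and \cite[Lemma~4.2]{Tak} for the norm bound, and \cite{DP, LQH} for the
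invariance of bimodules. What we add is the formula that gives both at once.
It was suggested by the maps $a\mapsto\sum_j\phi_ja\phi_j$ used on Roe
algebras; see \cite[Chapter~11]{Roe} and \cite{ST}.
Proposition~\ref{prop: nuclear} is a pared-down form of the standard argument
that nuclearity implies amenability \cite[Theorem~5.6.18]{BO}, \cite{Tak}. The
division and cut-off arguments in Theorem~\ref{thm: bimodules} are also
standard; compare \cite{Corr, AAK, LQH}.

\section{Preliminaries}
We fix notation and list the facts that will be taken for granted.

\begin{definition}
A maximal abelian C$^*$-subalgebra $D$ of a C$^*$-algebra $A$ is a
\emph{C$^*$-diagonal} if it contains an approximate identity for $A$, it is
the range of a faithful conditional expectation, the \emph{normalizers}
$\{n\in A\colon nDn^*\cup n^*Dn\subseteq D\}$ span a dense subspace of $A$,
and each pure state of $D$ has exactly one pure state extension to $A$.
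\end{definition}

\begin{theorem}[cf.\ \cite{Kum, Ren}, and \cite{Raad} for the nonseparable case]
If $D$ is a C$^*$-diagonal of $A$, then there are a principal, locally compact,
Hausdorff, \'etale groupoid $G$, a twist $\Sigma\rightarrow G$, and an
isomorphism of $A$ onto $C_r^*(\Sigma;G)$ taking $D$ onto $C_0(G^{(0)})$.
\end{theorem}

From now on $A=C_r^*(\Sigma;G)$, $X=G^{(0)}$ and $D=C_0(X)$. Because $G$ is
principal, we may write $\gamma\in G$ as the pair $(r(\gamma),s(\gamma))$.
Thus $G$ is an equivalence relation on $X$, with product $(x,z)(z,y)=(x,y)$.
The diagonal $X$ is open in $G$. The inclusion $G\rightarrow X\times X$ is
continuous, though it need not be a homeomorphism onto its range.

Let $L$ be the line bundle over $G$ associated with $\Sigma$. It is trivial
over $X$. It has a bilinear product
$L_{(x,z)}\times L_{(z,y)}\rightarrow L_{(x,y)}$ and a conjugate-linear
involution $L_{(x,y)}\rightarrow L_{(y,x)}$, with $|uv|=|u||v|$ and
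$u^*u=|u|^2$. The compactly supported continuous sections of $L$ form the
$*$-algebra $C_c(\Sigma;G)$, where
$$(fg)(x,y)=\sum_z f(x,z)g(z,y),\qquad f^*(x,y)=f(y,x)^*.$$
All such sums run over the relevant equivalence class. The algebra $A$ is the
completion of $C_c(\Sigma;G)$ in the norm $\sup_{y\in X}\|\pi_y(f)\|$, where
$\pi_y(f)$ is left convolution by $f$ on the Hilbert space
$\bigoplus_x L_{(x,y)}$.

We regard elements of $A$ as continuous sections of $L$ in the usual way; see
\cite[Section~4]{Ren} or \cite[Section~2]{BFPR}. For $a\in A$ and $c,d\in D$
we then have
\begin{equation}\label{eq: sections}
\|a\|_\infty\le\|a\|,\qquad (cad)(x,y)=c(x)\,a(x,y)\,d(y).
\end{equation}
If $f\in C_c(\Sigma;G)$ is supported in an open bisection, then $f$ normalizes
$D$, and $\|f\|=\|f^*f\|^{1/2}=\|f\|_\infty$. Hence, by a partition of unity,
each compact $K\subseteq G$ has a constant $\kappa_K$ such that
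\begin{equation}\label{eq: compact}
\|f\|\le\kappa_K\|f\|_\infty\qquad\text{whenever }\supp f\subseteq K.
\end{equation}

\begin{notation}
For open $U\subseteq G$, let $C_c(\Sigma;U)$ be the space of continuous
sections with compact support contained in $U$, and let $A_U$ be the space of
elements of $A$ which vanish off $U$. For $M\subseteq A$, let $\sigma(M)$ be
the open set of points of $G$ at which some element of $M$ is nonzero. If
$H\subseteq G$ is an open subgroupoid, $\Sigma_H$ is the restriction of
$\Sigma$ to $H$.
\end{notation}

The next fact is well known, and we include its proof for completeness.

\begin{lemma}\label{lem: embed}
If $X\subseteq H\subseteq G$ is an open subgroupoid, then extension by zero
identifies $C_r^*(\Sigma_H;H)$ with the closure of $C_c(\Sigma;H)$ in $A$.
\end{lemma}

\begin{proof}
Extension by zero is a $*$-homomorphism, so we need only compare norms. Let
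$f\in C_c(\Sigma;H)$. Grouping the summands of $\bigoplus_xL_{(x,y)}$ by the
$H$-class of $x$ splits $\pi_y(f)$ as a direct sum. Right multiplication by a
unit vector in $L_{(y,w)}$ carries the block for the $H$-class of $w$ to the
operator $\pi_w(f)$ computed in $H$. Every $w\in X$ occurs, for instance when
$y=w$. So the two reduced norms agree.
\end{proof}

Nuclearity will be used in the following form, due to Choi--Effros and
Kirchberg.

\begin{theorem}[cf.\ {\cite[Theorem~3.8.7]{BO}}]\label{thm: cpap}
If $A$ is nuclear, $F\subseteq A$ is finite and $\eps>0$, then there are
completely positive contractions $\phi\colon A\rightarrow M_n(\bC)$ and
$\psi\colon M_n(\bC)\rightarrow A$ with $\|\psi(\phi(g))-g\|<\eps$ for all
$g\in F$.
\end{theorem}

\section{Multipliers and bimodules over C$^*$-diagonals}
Nuclearity is not assumed in this section. For a scalar function
$h\in C_c(G)$ and $a\in A$, write $h\cdot a$ for the pointwise product. It
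lies in $C_c(\Sigma;G)$, and $a\mapsto h\cdot a$ is norm continuous by
\eqref{eq: sections} and \eqref{eq: compact}. Our aim is to express this map
through the $D$-bimodule structure of $A$. Principality enters through the
following lemma.

\begin{lemma}\label{lem: partition}
For each compact $Q\subseteq G$ there are real functions
$p_1,\dots,p_m\in C_c(X)$ such that
$$\sum_j p_j(z)p_j(w)=\delta_{z,w}\qquad\text{for all }(z,w)\in Q.$$
\end{lemma}

\begin{proof}
The set $Q\setminus X$ is compact in $G$, hence in $X\times X$, and it misses
the diagonal. So $r(Q)$ is covered by finitely many open sets
$V_j\subseteq X$ such that $V_j\times V_j$ misses $Q\setminus X$. Choose
nonnegative $p_j\in C_c(V_j)$ with $\sum_jp_j^2=1$ on $r(Q)$.
\end{proof}

For scalar functions $\xi,\eta\in C_c(G)$, put
$$(\xi^**\eta)(x,y)=\sum_z\ol{\xi(z,x)}\,\eta(z,y),\qquad
\|\xi\|_2=\sup_{x\in X}\Big(\sum_z|\xi(z,x)|^2\Big)^{1/2}.$$
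The first expression is the untwisted convolution, so it belongs to $C_c(G)$.

\begin{proposition}\label{prop: inner}
Let $\xi,\eta\in C_c(G)$ and $h=\xi^**\eta$. Then for every $a\in A$,
$$h\cdot a\in\ol{\spn}\,DaD\qquad\text{and}\qquad
\|h\cdot a\|\le\|\xi\|_2\|\eta\|_2\|a\|.$$
In particular, every closed $D$-bimodule in $A$ is invariant under pointwise
multiplication by $C_c(G)$.
\end{proposition}

\begin{proof}
Fix $f\in C_c(\Sigma;G)$. Put $K=\supp\xi\cup\supp\eta$ and
$C=\supp f\cup s(K)$. Apply Lemma~\ref{lem: partition} to the compact set
$Q=KCK^{-1}$, and define
$$c_j(x)=\sum_zp_j(z)\,\xi(z,x),\qquad d_j(y)=\sum_wp_j(w)\,\eta(w,y).$$
Since $G$ is \'etale, these functions are continuous. They vanish off $s(K)$,
so they belong to $D$. If $(x,y)\in C$ and $(z,x),(w,y)\in K$, then
$(z,w)\in Q$. Hence, for $(x,y)\in C$,
\begin{equation}\label{eq: key}
\sum_j\ol{c_j(x)}\,d_j(y)
=\sum_{z,w}\ol{\xi(z,x)}\,\eta(w,y)\sum_jp_j(z)p_j(w)=h(x,y).
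\end{equation}
The same computation at the points $(x,x)$ with $x\in s(K)$ gives
$\sum_j|c_j|^2\le\|\xi\|_2^2$ and $\sum_j|d_j|^2\le\|\eta\|_2^2$. The map
$$\Phi_f\colon A\rightarrow A,\qquad\Phi_f(a)=\sum_jc_j^*\,a\,d_j,$$
therefore has norm at most $\|\xi\|_2\|\eta\|_2$. By \eqref{eq: sections} and
\eqref{eq: key}, $\Phi_f(f)=h\cdot f$.

Given $a\in A$, choose $f_n\in C_c(\Sigma;G)$ converging to $a$. Then
$$\Phi_{f_n}(a)=h\cdot f_n+\Phi_{f_n}(a-f_n)\longrightarrow h\cdot a,$$
which proves both displayed assertions. For the last statement, note that any
$h\in C_c(G)$ equals $\xi^**h$, where $\xi\in C_c(X)$ is $1$ on $r(\supp h)$.
\end{proof}

\section{Nuclear C$^*$-algebras and the Galois correspondence}
We now bring in nuclearity. The idea is that a map which factors through a
matrix algebra is dominated, entry by entry, by a function $\xi^**\xi$.

\begin{proposition}\label{prop: nuclear}
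If $A$ is nuclear, there is a net $(h_i)$ in $C_c(G)$ such that
$h_i\cdot a\rightarrow a$ in norm for every $a\in A$.
\end{proposition}

\begin{proof}
Let $C\subseteq G$ be compact and let $\eps>0$. Each $\gamma\in G$ has a
section $g\in C_c(\Sigma;G)$, supported in an open bisection, with
$|g(\gamma)|=\|g\|=1$. So there is a finite set $F$ of contractions in $A$
such that $\max_{g\in F}|g|>1-\eps$ on $C$. Take $\phi$ and $\psi$ as in
Theorem~\ref{thm: cpap}.

For a column $b\in A^N$ and a scalar matrix $T\in M_N(\bC)$, write
$b^*Tb=\sum_{k,l}T_{kl}\,b_k^*b_l$. The matrix $[\psi(e_{ij})]\in M_n(A)$ is
positive, so $\psi(e_{ij})=\sum_kv_{ki}^*v_{kj}$ for some $v_{ki}\in A$.
Listing the $v_{ki}$ in one column $b$ gives $\psi(S)=b^*(1_n\otimes S)b$ for
all $S\in M_n(\bC)$. Thus, with $T_g=1_n\otimes\phi(g)$,
\begin{equation}\label{eq: column}
\|b^*b\|\le1,\qquad\|T_g\|\le1,\qquad\|b^*T_gb-g\|<\eps\qquad(g\in F).
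\end{equation}
Columns with entries in $C_c(\Sigma;G)$ are dense in the unit ball of columns.
We may therefore assume that \eqref{eq: column} holds with every
$b_k\in C_c(\Sigma;G)$. Define
$$\xi(z,x)=\Big(\sum_k|b_k(z,x)|^2\Big)^{1/2},\qquad h=\xi^**\xi.$$
Then $\xi\in C_c(G)$ and $\sum_z\xi(z,x)^2=(b^*b)(x,x)\le1$. So
$\|\xi\|_2\le1$, and $h\le1$ by the Cauchy--Schwarz inequality. For any scalar
contraction $T$,
$$|(b^*Tb)(x,y)|\le\sum_z\Big|\sum_{k,l}T_{kl}\,b_k(z,x)^*\,b_l(z,y)\Big|
\le\sum_z\xi(z,x)\,\xi(z,y)=h(x,y).$$
Indeed, once unit vectors are chosen in the lines $L_{(z,x)}$ and $L_{(z,y)}$,
the inner sum has modulus $|\langle T\beta,\alpha\rangle|$ for scalar vectors
$\alpha$ and $\beta$ of lengths $\xi(z,x)$ and $\xi(z,y)$. Taking $T=T_g$
gives $h\ge|g|-\eps$ for each $g\in F$. Hence $1-2\eps\le h\le1$ on $C$.

Indexed by the pairs $(C,\eps)$, these functions form a net $(h_i)$ which
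tends to $1$ uniformly on compact sets. By \eqref{eq: compact},
$h_i\cdot f\rightarrow f$ for $f\in C_c(\Sigma;G)$. The maps
$a\mapsto h_i\cdot a$ are contractions by Proposition~\ref{prop: inner}, so
the convergence extends to all of $A$.
\end{proof}

The two propositions together determine every closed bimodule.

\begin{theorem}\label{thm: bimodules}
Let $D$ be a C$^*$-diagonal of a nuclear C$^*$-algebra $A$. If $M\subseteq A$
is a closed $D$-bimodule and $U=\sigma(M)$, then
$M=\ol{C_c(\Sigma;U)}=A_U$.
\end{theorem}

\begin{proof}
We show that
$\ol{C_c(\Sigma;U)}\subseteq M\subseteq A_U\subseteq\ol{C_c(\Sigma;U)}$. The
middle inclusion holds by the definition of $U$.

For the first, let $f\in C_c(\Sigma;U)$. Using a partition of unity, we may
assume that some $m\in M$ has no zero on $\supp f$. The fibres of $L$ are
one-dimensional, so $f=h\cdot m$, where $h\in C_c(G)$ is $f/m$ extended by
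zero. By Proposition~\ref{prop: inner}, $f\in M$.

For the last, let $a\in A_U$. By Proposition~\ref{prop: nuclear} it is enough
to show that each $g=h_i\cdot a$ lies in $\ol{C_c(\Sigma;U)}$. This section
has compact support and vanishes off $U$. For $\eps>0$ put
$$g_\eps=\Big(1-\frac{\eps}{\max(\eps,|g|)}\Big)\cdot g.$$
Then $g_\eps$ is supported in the compact set
$\{|g|\ge\eps\}\subseteq U\cap\supp g$, and $\|g-g_\eps\|_\infty\le\eps$. By
\eqref{eq: compact}, $g_\eps\rightarrow g$ in norm as $\eps\rightarrow0$.
\end{proof}

It remains to see which bimodules are C$^*$-algebras.

\begin{theorem}[cf.\ {\cite[Theorem~4.5]{BEFPR}}]\label{thm: main}
Suppose that $D$ is a C$^*$-diagonal of a nuclear C$^*$-algebra $A$, with
twist $\Sigma\rightarrow G$. Then $H\mapsto C_r^*(\Sigma_H;H)$ is a bijection
from the open subgroupoids $H$ with $G^{(0)}\subseteq H\subseteq G$ onto the
C$^*$-algebras $B$ with $D\subseteq B\subseteq A$. Its inverse is
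$B\mapsto\sigma(B)$.
\end{theorem}

\begin{proof}
Let $H$ be such a subgroupoid. By Lemma~\ref{lem: embed},
$C_r^*(\Sigma_H;H)=\ol{C_c(\Sigma;H)}$ is a C$^*$-algebra between $D$ and $A$.
By \eqref{eq: sections}, $\sigma(\ol{C_c(\Sigma;H)})=H$.

Conversely, let $D\subseteq B\subseteq A$ be a C$^*$-algebra and put
$H=\sigma(B)$. Then $H$ is open and contains $X$, and $B=\ol{C_c(\Sigma;H)}$
by Theorem~\ref{thm: bimodules}. Given $(x,z),(z,y)\in H$, choose
$f,g\in C_c(\Sigma;H)\subseteq B$, supported in open bisections, with
$f(x,z)\ne0$ and $g(z,y)\ne0$. Then $f^*(z,x)\ne0$ and
$(fg)(x,y)=f(x,z)g(z,y)\ne0$. Since $f^*,fg\in B$, both $(z,x)$ and $(x,y)$
lie in $H$. So $H$ is a subgroupoid, and $B=C_r^*(\Sigma_H;H)$ by
Lemma~\ref{lem: embed}.
\end{proof}

\begin{corollary}
A C$^*$-diagonal of a nuclear C$^*$-algebra is a C$^*$-diagonal of every
intermediate C$^*$-algebra.
\end{corollary}

\begin{proof}
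By Theorem~\ref{thm: main}, an intermediate algebra $B$ is the closed span of
sections supported in open bisections, and these normalize $D$. Uniqueness of
pure state extensions passes from $A$ to $B$, because pure states of $B$
extend to pure states of $A$. The other conditions pass to $B$ by restriction.
\end{proof}

\begin{remark}
Nuclearity was used only to produce the net in
Proposition~\ref{prop: nuclear}. The existence of such a net is called the
Fej\'er property in \cite{AAK}. Theorems~\ref{thm: bimodules}
and~\ref{thm: main} therefore hold, with the same proofs, for any
C$^*$-diagonal that admits one. Principality cannot be weakened to topological
principality; see \cite[Example~5.1]{BEFPR}.
\end{remark}

\end{document}
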